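\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bg}{\mathbf{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\eps}{\varepsilon}

\title[Fixed-magnetization Ising by a plain second moment]{Fixed-magnetization Ising on random regular graphs\\ by a plain second moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Ising model with prescribed magnetization on the random $d$-regular graph. Gheissari, Perkins, and Yap proved that below the tree reconstruction threshold its free energy density equals the annealed one at every magnetization, and they identified its local weak limit. We give a short, elementary proof of both statements.

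The proof shows that the second moment method works without any truncation. The dominant term of the second moment is described by a positive $2\times2$ matrix, and a contraction estimate for the cross-ratio forces this matrix to have rank one. No planted model, non-reconstruction theorem, or local limit theorem is needed. The argument also covers the threshold itself and the antiferromagnetic model, and it gives an explicit error term.
\end{abstract}

\maketitle

\section{Introduction}

For a graph $G=(V,E)$ and a configuration $\sigma\in\{\pm1\}^V$, let $H_G(\sigma)$ count the edges whose two ends receive the same spin. The Ising model at inverse temperature $\beta$ gives $\sigma$ a probability proportional to $e^{\beta H_G(\sigma)}$. It is ferromagnetic for $\beta\ge0$ and antiferromagnetic for $\beta<0$. We take $G$ to be $\bg_d(n)$, a uniformly random $d$-regular graph on $[n]$, where $d\ge3$ is fixed and $n\to\infty$ with $dn$ even. On this graph the free energy of the ferromagnet~\cite{GM,DM} and its local weak limit~\cite{MMS} are known at all temperatures. Both are expressed through Gibbs measures on the infinite $d$-regular tree $\T_d$.

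Our subject is the model conditioned on its magnetization. For $\eta\in[-1,1]$, let $\Omega_\eta$ be the set of configurations with exactly $\lfloor(1+\eta)n/2\rfloor$ plus spins, and put
\[
Z_{G,\beta}(\eta)=\sum_{\sigma\in\Omega_\eta}e^{\beta H_G(\sigma)},\qquad
\mu_{G,\beta,\eta}(\sigma)=\frac{e^{\beta H_G(\sigma)}}{Z_{G,\beta}(\eta)}\quad(\sigma\in\Omega_\eta).
\]
Gheissari, Perkins, and Yap~\cite{GPY} found the free energy and the local weak limit of this model for $0\le\beta<\beta_r$, where
\[
\beta_r=\log\frac{\sqrt{d-1}+1}{\sqrt{d-1}-1},\qquad\text{equivalently}\qquad (d-1)\tanh^2(\beta_r/2)=1,
\]
is the reconstruction threshold of $\T_d$. We reprove their two theorems by a direct moment computation.

\subsection{Free energy and local weak limit}

Define probability distributions $p_\eta$ on $\{\pm1\}$ and $q_\eta$ on $\{\pm1\}^2$ by
\begin{equation}\label{eq:q}
p_\eta(\pm1)=\frac{1\pm\eta}2,\qquad
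q_\eta=\frac12\begin{pmatrix}\rho_\eta+\eta&1-\rho_\eta\\1-\rho_\eta&\rho_\eta-\eta\end{pmatrix},\qquad
\rho_\eta=\frac{e^{2\beta}+\eta^2}{e^{2\beta}+\sqrt{e^{2\beta}(1-\eta^2)+\eta^2}},
\end{equation}
with rows and columns in the order $+,-$. Writing $\Ent$ for Shannon entropy with natural logarithms, set
\begin{equation}\label{eq:f}
f_{d,\beta}(\eta)=\frac{\beta d}{2}\rho_\eta+\frac d2\,\Ent(q_\eta)-(d-1)\,\Ent(p_\eta).
\end{equation}
This is the annealed free energy density $\lim\frac1n\log\E Z_{G,\beta}(\eta)$; see Lemma~\ref{lem:first}. Expanding the entropies gives the closed form in~\cite{GPY}.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $|\beta|\le\beta_r$. There is a constant $C=C(d,\beta)$ such that, with probability $1-o(1)$ over $G\sim\bg_d(n)$,
\[
\sup_{\eta\in[-1,1]}\Big|\frac1n\log Z_{G,\beta}(\eta)-f_{d,\beta}(\eta)\Big|\le C\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

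For $|\eta|<1$, let $\nu_\eta$ be the broadcast process on $\T_d$ in which the root has law $p_\eta$ and each child of a vertex with spin $s$ independently takes spin $t$ with probability $q_\eta(s,t)/p_\eta(s)$. It is an Ising measure on $\T_d$ with magnetization $\eta$, for a suitable external field (Section~\ref{sec:tree}).

\begin{theorem}\label{thm:local}
Let $d\ge3$, $|\beta|\le\beta_r$ and $|\eta|<1$. Then $\mu_{\bg_d(n),\beta,\eta}$ converges locally weakly to $\nu_\eta$. That is, for all $r\ge1$ and $\eps>0$, the following holds with probability $1-o(1)$ over $G\sim\bg_d(n)$ and a uniform vertex $v$. The ball of radius $r$ about $v$ is a tree, and the marginal of $\mu_{G,\beta,\eta}$ on it is within $\eps$, in total variation, of the marginal of $\nu_\eta$ on the ball of radius $r$ in $\T_d$.
\end{theorem}

For $0\le\beta<\beta_r$, and with $o(1)$ as the error term, these are Theorems~1.1 and~1.6 of~\cite{GPY}. They are the equilibrium inputs to the applications in that paper, which concern the Zdeborov\'a--Boettcher conjecture, large deviations of the magnetization, and Glauber dynamics. We do not repeat those deductions.

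\subsection{Proof outline}

\subsubsection{Background}
When $\nu_\eta$ comes from a stable fixed point of the belief propagation (BP) equations, the free energy was obtained in~\cite{KPPY} by the method of~\cite{CGG}. The difficulty resolved in~\cite{GPY} is that the fixed point is unstable for small $|\eta|$ at low temperature. The proof there truncates the second moment to graphs on which two samples are nearly uncorrelated, and justifies the truncation in a planted model. This requires non-reconstruction on a tree whose magnetization is also conditioned, which is derived from the results of Martinelli, Sinclair, and Weitz~\cite{MSW} and a local central limit theorem.

The work closest to our second moment estimate is that of Shriver~\cite{Sh1,Sh2}. In the permutation model of random graphs of even degree, he shows that non-reconstruction implies a second moment criterion for Gibbs measures on the tree. From this he deduces that typical and annealed entropies agree, in particular for the free Ising state up to and including the threshold. See~\cite{BBS} for a related criterion. That route also takes non-reconstruction as an input. Untruncated second moments reaching the threshold are known in symmetric models with no constraint on the magnetization, such as the Ising model with random signs~\cite[Appendix~B.1]{MR}.

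\subsubsection{The cross-ratio}
The exponential rate of $\E Z_{G,\beta}(\eta)^2$ is the maximum of an explicit function of the edge statistics of a pair of configurations. As in the work of Galanis, \v{S}tefankovi\v{c}, and Vigoda~\cite{GSV}, a maximizer is a BP fixed point for the pair. Its message is a positive $2\times2$ matrix $m$, indexed by the two spins at a vertex, and satisfies
\[
m(s,t)=e^{\lambda_0+\lambda_1s+\lambda_2t}\,\big[(AmA)(s,t)\big]^{d-1},\qquad
A=\begin{pmatrix}e^\beta&1\\1&e^\beta\end{pmatrix}.
\]
The unknown fields $\lambda_1,\lambda_2$ are the Lagrange multipliers of the two magnetization constraints. We eliminate them by taking the logarithmic cross-ratio
\begin{equation}\label{eq:kappa}
\kappa(m)=\log\frac{m(+,+)\,m(-,-)}{m(+,-)\,m(-,+)},
\end{equation}
which is unchanged when rows or columns are rescaled. What remains is $\kappa(m)=(d-1)\kappa(AmA)$. Each multiplication by $A$ contracts $\kappa$ by a factor $\tanh(|\beta|/2)$. So up to $\beta_r$ we must have $\kappa(m)=0$, which says that the two configurations are independent. The stability of the one-configuration fixed point plays no role.

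The contraction is the $2\times2$ case of Birkhoff's theorem on Hilbert's projective metric~\cite{Bi}, and the same field-independent bound underlies~\cite{MSW}. The new step here is to apply it to the constrained second moment. Theorem~\ref{thm:main} then follows by combining the Paley--Zygmund inequality with concentration, a device due to Frieze~\cite{Fr} that is also used in~\cite{GPY}. Theorem~\ref{thm:local} follows from the uniqueness of the maximizer.

\subsection*{Organization}
Section~\ref{sec:moments} writes both moments as maximization problems and solves the first. Section~\ref{sec:free} solves the second and proves Theorem~\ref{thm:main}. Section~\ref{sec:local} proves Theorem~\ref{thm:local}.

\section{Moment calculations and the tree measure}\label{sec:moments}

We abbreviate $Z=Z_{G,\beta}(\eta)$ and $f=f_{d,\beta}$. In Sections~\ref{sec:moments} and~\ref{sec:free}, implicit constants depend only on $d$ and $\beta$. Let $\Lambda_n=\{-1,-1+2/n,\dots,1\}$ be the set of possible magnetizations.

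\subsection{Moments in the configuration model}

Attach $d$ half-edges to each vertex, place the $dn$ half-edges in the positions $1,\dots,dn$ by a uniformly random bijection, and join positions $2j-1$ and $2j$ for each $j$. Loops count as monochromatic edges. The resulting multigraph is simple with probability bounded away from zero, and conditioned on being simple it has the law of $\bg_d(n)$~\cite{Wo}. It therefore suffices to prove both theorems in this model, which we use from now on.

For $k\in\{1,2\}$, let $S_k=\{\pm1\}^k$ and $W_k(x,y)=\prod_{i\le k}A(x_i,y_i)$. We regard a $k$-tuple of configurations as a coloring $\xi:[n]\to S_k$ with weight $\prod_{uv\in E}W_k(\xi_u,\xi_v)$. Then $Z^k$ is the total weight of the colorings in $\Omega_\eta^k$.

Give each half-edge the color of its vertex. Reading the colors in order of position produces a \emph{word} $(w_1,\dots,w_{dn})$. The \emph{profile} of $\xi$ is the empirical distribution $q$ of the $dn/2$ ordered pairs $(w_{2j-1},w_{2j})$. Its averaged marginal
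\[
\bar q(x)=\frac12\sum_{y}\big(q(x,y)+q(y,x)\big)
\]
is the empirical distribution of the colors of $\xi$. Hence, for $\eta\in\Lambda_n$, a coloring lies in $\Omega_\eta^k$ exactly when its profile lies in the compact convex set
\[
\cQ_k(\eta)=\Big\{\text{probability distributions $q$ on $S_k\times S_k$}:\ \sum_x\bar q(x)\,x_i=\eta\text{ for all }i\le k\Big\}.
\]
Call $q$ \emph{admissible} if $\frac{dn}2q$ and $n\bar q$ are integer-valued. Every profile is admissible, and there are $n^{O(1)}$ admissible distributions. Finally, define the continuous function
\[
\Phi_k(q)=\frac d2\sum_{x,y}q(x,y)\log W_k(x,y)+\frac d2\,\Ent(q)-(d-1)\,\Ent(\bar q).
\]

\begin{lemma}\label{lem:count}
For admissible $q$, the expected total weight of the colorings with profile $q$ is $\exp(n\Phi_k(q)+O(\log n))$.
\end{lemma}

\begin{proof}
There are $\binom{n}{n\bar q}$ colorings with color frequencies $\bar q$. For each of them, the word is uniform among the $\binom{dn}{dn\bar q}$ words with these frequencies, and $\binom{dn/2}{dnq/2}$ of those words give profile $q$. The expectation is thus
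\[
\binom{n}{n\bar q}\binom{dn}{dn\bar q}^{-1}\binom{dn/2}{dnq/2}\prod_{x,y}W_k(x,y)^{dnq(x,y)/2}.
\]
Now use the standard bounds $(N+1)^{-s}e^{N\Ent(a)}\le\binom{N}{Na}\le e^{N\Ent(a)}$ for a multinomial coefficient with $s$ parts.
\end{proof}

\subsection{The annealed free energy density}

\begin{lemma}\label{lem:first}
For every $\beta$ and every $\eta\in[-1,1]$, the unique maximizer of $\Phi_1$ on $\cQ_1(\eta)$ is $q_\eta$, and $\Phi_1(q_\eta)=f(\eta)$. Moreover, $\E Z=\exp(nf(\eta)+O(\log n))$.
\end{lemma}

\begin{proof}
If $|\eta|=1$ then $\cQ_1(\eta)=\{q_\eta\}$, so let $|\eta|<1$. The condition $q\in\cQ_1(\eta)$ says that $\bar q=p_\eta$, or equivalently that $q(+,+)-q(-,-)=\eta$. On this set $\Phi_1$ is strictly concave and invariant under transposition. Its maximizer is therefore unique and symmetric, and has the form in~\eqref{eq:q} with some $\rho\in[|\eta|,1]$ in place of $\rho_\eta$. The derivative of $\Phi_1$ in $\rho$ is
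\[
\frac d2\Big(\beta+\log(1-\rho)-\frac12\log(\rho^2-\eta^2)\Big),
\]
which decreases from $+\infty$ to $-\infty$ on $(|\eta|,1)$. It vanishes when
\begin{equation}\label{eq:rho}
\rho^2-\eta^2=e^{2\beta}(1-\rho)^2,
\end{equation}
and the root of this equation in $(|\eta|,1)$ is $\rho_\eta$. The value $\Phi_1(q_\eta)$ is~\eqref{eq:f}.

For the last claim, note that $\Phi_1$ changes by $O(\frac{\log n}n)$ when its argument moves by $O(\frac1n)$. Since $\eta\mapsto q_\eta$ is Lipschitz, we also have
\begin{equation}\label{eq:modulus}
|f(\eta)-f(\eta')|=O\Big(\frac{\log n}{n}\Big)\qquad\text{whenever }|\eta-\eta'|\le\frac2n.
\end{equation}
So we may assume $\eta\in\Lambda_n$. By Lemma~\ref{lem:count}, it is enough to find an admissible $q\in\cQ_1(\eta)$ within $O(\frac1n)$ of $q_\eta$. The diagonal entries of $\frac{dn}2q_\eta$ differ by the integer $dn\eta/2$. Round both down, which preserves their difference, and split the remaining mass into two integers as evenly as possible.
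\end{proof}

\subsection{The tree measure}\label{sec:tree}

We record why $\nu_\eta$ is an Ising measure, although the proofs do not use this fact. By~\eqref{eq:rho}, we have $q_\eta(s,t)=a(s)A(s,t)a(t)$ with $a(s)=(e^{-\beta}q_\eta(s,s))^{1/2}$. Under $\nu_\eta$, the conditional probability of spin $s$ at a vertex whose neighbors have spins $t_1,\dots,t_d$ is then proportional to $a(s)^dp_\eta(s)^{1-d}\prod_jA(s,t_j)$. This is the Ising specification with the field $h$ defined by $e^{hs}\propto a(s)^dp_\eta(s)^{1-d}$. The measure called $\nu_\eta$ in~\cite{GPY} is the broadcast process with the same edge marginal $q_\eta$, so the two coincide.

\section{Free energy at fixed magnetization}\label{sec:free}

\subsection{The second moment}

For distributions $q_1,q_2$ on $S_1\times S_1$, write $(q_1\otimes q_2)(x,y)=q_1(x_1,y_1)\,q_2(x_2,y_2)$. The main step is the following.

\begin{proposition}\label{prop:second}
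Let $|\beta|\le\beta_r$ and $\eta\in[-1,1]$. The unique maximizer of $\Phi_2$ on $\cQ_2(\eta)$ is $q_\eta\otimes q_\eta$, and the maximum is $2f(\eta)$.
\end{proposition}

We first deduce the theorem from it, using the usual concentration inequality for random permutations (see~\cite{Ma,Wo}).

\begin{lemma}\label{lem:conc}
Let $X$ be a function of finitely many independent, uniformly random bijections whose domains have total size $N$. Suppose that exchanging two values of one bijection changes $X$ by at most $c$. Then $\Prob(|X-\E X|\ge t)\le2\exp(-t^2/(2Nc^2))$ for all $t>0$.
\end{lemma}

\begin{proof}
Reveal the $N$ values one at a time. Given the past, let $a$ and $b$ be two possibilities for the next value. Composing with the transposition $(a\ b)$ matches the completions of the one with the completions of the other, and changes $X$ by at most $c$. So the Doob martingale of $X$ has increments at most $c$, and Azuma's inequality applies.
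\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:modulus}, it suffices to treat the $n+1$ values $\eta\in\Lambda_n$. Lemma~\ref{lem:count}, Proposition~\ref{prop:second} and Lemma~\ref{lem:first} give a constant $a\ge2$, independent of $\eta$, with
\begin{equation}\label{eq:second}
\E Z^2\le n^{O(1)}e^{2nf(\eta)}\le n^a(\E Z)^2.
\end{equation}
By the Paley--Zygmund inequality, $\Prob(Z\ge\frac12\E Z)\ge\frac14n^{-a}$.

Exchanging the positions of two half-edges alters at most two edges, so it changes $\log Z$ by at most $2\beta_r$. Let $t=K\sqrt{n\log n}$ for a large constant $K$. Lemma~\ref{lem:conc} gives
\begin{equation}\label{eq:conc}
\Prob\big(|\log Z-\E\log Z|\ge t\big)\le\tfrac18n^{-a}.
\end{equation}
Some graph therefore satisfies both $Z\ge\frac12\E Z$ and $|\log Z-\E\log Z|<t$. Together with Jensen's inequality, this shows that
\[
\log\E Z-\log2-t\le\E\log Z\le\log\E Z.
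\]
By~\eqref{eq:conc} and Lemma~\ref{lem:first}, we get $|\log Z-nf(\eta)|\le2t+O(\log n)$ except with probability $n^{-2}$. A union bound over $\Lambda_n$ finishes the proof.
\end{proof}

\subsection{Maximizers are BP fixed points}

We identify a function $m$ on $S_2$ with the $2\times2$ matrix $(m(x_1,x_2))$. In this notation,
\[
\sum_yW_2(x,y)\,m(y)=(AmA)(x).
\]

\begin{lemma}\label{lem:bp}
Let $|\eta|<1$ and let $q$ maximize $\Phi_2$ on $\cQ_2(\eta)$. There are a positive function $m$ on $S_2$ and an affine function $\ell(x)=\lambda_0+\lambda_1x_1+\lambda_2x_2$ such that
\[
q(x,y)=m(x)W_2(x,y)m(y)\qquad\text{and}\qquad m(x)=e^{\ell(x)}\big[(AmA)(x)\big]^{d-1}.
\]
\end{lemma}

\begin{proof}
We first check that $q$ has no zero entry. Let $u(x)=p_\eta(x_1)p_\eta(x_2)>0$ and $q'(x,y)=\bar q(x)u(y)$. The averaged marginal of $q'$ is $(\bar q+u)/2$, so $q'\in\cQ_2(\eta)$. Let $D\subseteq S_2$ and $F\subseteq S_2\times S_2$ be the zero sets of $\bar q$ and $q$. For any probability vectors $a,b$, as $\eps\downarrow0$,
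\[
\Ent\big((1-\eps)a+\eps b\big)=\Ent(a)+b(\{a=0\})\,\eps\log(1/\eps)+O_{a,b}(\eps).
\]
Consequently
\[
\Phi_2\big((1-\eps)q+\eps q'\big)-\Phi_2(q)=\Big(\frac d2\,q'(F)-\frac{d-1}2\,u(D)\Big)\eps\log(1/\eps)+O_{q}(\eps).
\]
Since $F\supseteq S_2\times D$, we have $q'(F)\ge u(D)$, so the bracket is at least $\frac12q'(F)$. Maximality of $q$ forces $q'(F)=0$. Then $u(D)=0$, so $D$ is empty. This makes $q'$ positive everywhere, so $F$ is empty too.

We may therefore use Lagrange multipliers for the linear constraints $\sum q(x,y)=1$ and $\sum q(x,y)(x_i+y_i)=2\eta$, $i=1,2$. Differentiating in $q(x,y)$, and absorbing constants into $\lambda_0$, we find an affine $\ell$ with
\[
d\log\frac{W_2(x,y)}{q(x,y)}+(d-1)\log\big(\bar q(x)\bar q(y)\big)+\ell(x)+\ell(y)=0\qquad\text{for all }x,y.
\]
This is the first identity, with $m>0$ defined by $m(x)^d=e^{\ell(x)}\bar q(x)^{d-1}$. In particular $q$ is symmetric, and summing over $y$ gives $\bar q(x)=m(x)\,(AmA)(x)$. Substituting this into the definition of $m$ gives the second identity.
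\end{proof}

\subsection{Contraction of the cross-ratio}

Recall the definition~\eqref{eq:kappa} of $\kappa$.

\begin{lemma}\label{lem:contract}
Let $|\beta|\le\beta_r$ and let $M$ be a positive $2\times2$ matrix. Then $|\kappa(AM)|$ and $|\kappa(MA)|$ are at most $|\kappa(M)|/\sqrt{d-1}$, with strict inequality if $\kappa(M)\ne0$.
\end{lemma}

\begin{proof}
Since $\kappa$ and $A$ are invariant under transposition, it suffices to treat $AM$. Put $t_\pm=\log\big(M(+,\pm)/M(-,\pm)\big)$. Then
\[
\kappa(M)=t_+-t_-,\qquad\kappa(AM)=g(t_+)-g(t_-),\qquad\text{where}\quad g(t)=\log\frac{e^{\beta+t}+1}{e^t+e^\beta}.
\]
We compute
\[
|g'(t)|=\frac{\sinh|\beta|}{\cosh\beta+\cosh t}\le\tanh\frac{|\beta|}2\le\frac1{\sqrt{d-1}}.
\]
For $t\ne0$ at least one of the two inequalities is strict. Integrating from $t_-$ to $t_+$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
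If $|\eta|=1$ then $\cQ_2(\eta)$ is the single point $q_\eta\otimes q_\eta$, where $\Phi_2=\beta d=2f(\eta)$. Otherwise, let $q$ be any maximizer and take $m$ from Lemma~\ref{lem:bp}. The factor $e^{\ell}$ cancels from the cross-ratio, so $\kappa(m)=(d-1)\kappa(AmA)$. If $\kappa(m)\ne0$, two applications of Lemma~\ref{lem:contract} give
\[
|\kappa(m)|=(d-1)\,|\kappa(AmA)|\le\sqrt{d-1}\,|\kappa(Am)|<|\kappa(m)|,
\]
a contradiction. Hence $\kappa(m)=0$, which means that $m(x)=m_1(x_1)m_2(x_2)$ for positive functions $m_1,m_2$.

It follows that $q=q_1\otimes q_2$, where $q_i(s,t)\propto m_i(s)A(s,t)m_i(t)$. Each $q_i$ is symmetric, so $\bar q(x)=\bar q_1(x_1)\bar q_2(x_2)$. Thus $q_1,q_2\in\cQ_1(\eta)$, and additivity of entropy gives
\[
\Phi_2(q)=\Phi_1(q_1)+\Phi_1(q_2).
\]
By Lemma~\ref{lem:first}, the right side is less than $2f(\eta)$ unless $q_1=q_2=q_\eta$. On the other hand, $q_\eta\otimes q_\eta$ belongs to $\cQ_2(\eta)$ and has value $2f(\eta)$. So $q=q_\eta\otimes q_\eta$.
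\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Local weak convergence}\label{sec:local}

Fix $|\beta|\le\beta_r$, $|\eta|<1$ and $r\ge1$. Constants may now depend on $\eta$ and $r$. Write $\mu=\mu_{G,\beta,\eta}$ and $q_*=q_\eta\otimes q_\eta$. Let $B$ be the ball of radius $r$ about the root of $\T_d$, and let $\nu$ be the marginal of $\nu_\eta$ on $B$. Then $\nu^{\otimes2}$ is the broadcast process on $B$ with colors in $S_2$ and edge marginal $q_*$.

Order the half-edges at each vertex of $G$ and the children of each vertex of $B$. Following non-backtracking walks from $v$ according to these orders defines a map $\phi_v:B\to[n]$. It is an isomorphism onto the ball of radius $r$ about $v$ whenever that ball is a tree, which holds with probability $1-o(1)$ for a uniform $v$~\cite{Wo}. Fix a pattern $\zeta\in S_2^B$, and for a coloring $\xi:[n]\to S_2$ set
\[
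X_\zeta(\xi)=\frac1n\big|\{v:\xi\circ\phi_v=\zeta\}\big|.
\]

\begin{lemma}\label{lem:local}
For every $\eps>0$ there are $\delta,c>0$ such that the following holds for large $n$. Fix a coloring $\xi$, and condition on any value of its word whose profile $q$ satisfies $\|q-q_*\|_1\le\delta$. Then $|X_\zeta(\xi)-\nu^{\otimes2}(\zeta)|>\eps$ with conditional probability at most $2e^{-cn}$.
\end{lemma}

\begin{proof}
Given the word, the graph is determined by four independent uniform bijections, one for each $x\in S_2$, from the half-edges of color $x$ to the positions of color $x$. An exchange alters at most two edges, and hence alters $\phi_v$ for only $O(1)$ vertices $v$. By Lemma~\ref{lem:conc} with Lipschitz constant $O(1/n)$, it suffices to show that the conditional mean of $X_\zeta(\xi)$ is within $\eps/2$ of $\nu^{\otimes2}(\zeta)$.

Since $q_*$ is positive, the entries of $q$ are bounded away from zero for small $\delta$. Choose $v$ uniformly, so that its color has law $\bar q$, and reveal $\phi_v$ one edge at a time. This takes $O(1)$ steps. In each step, a half-edge of some color $x$ is placed in a uniform free position of color $x$. The position joined to it has color $y$ with probability
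\[
\frac{q(x,y)+q(y,x)}{2\bar q(x)}+O(1/n)=\frac{q_*(x,y)}{\bar q_*(x)}+O(\delta+1/n).
\]
That position is filled by a uniform unused half-edge of color $y$, which belongs to a new vertex with probability $1-O(1/n)$. The conditional mean is therefore $\nu^{\otimes2}(\zeta)+O(\delta+1/n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $\eps>0$ and take $\delta,c$ from Lemma~\ref{lem:local}. Let $Y$ be the total weight of the pairs $\xi\in\Omega_\eta^2$ with $|X_\zeta(\xi)-\nu^{\otimes2}(\zeta)|>\eps$. Their profiles lie in $\cQ_2(\eta_n)$, where $\eta_n\in\Lambda_n$ and $\eta_n\to\eta$.

The weight of a coloring is determined by its word. By Lemma~\ref{lem:local}, the profiles within $\delta$ of $q_*$ thus contribute at most $2e^{-cn}\E Z^2$ to $\E Y$. For the other profiles, there is $c'>0$ such that for large $n$,
\[
\Phi_2(q)\le2f(\eta)-c'\qquad\text{whenever }q\in\cQ_2(\eta_n)\text{ and }\|q-q_*\|_1>\delta.
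\]
Indeed, otherwise a subsequential limit would be a second maximizer of $\Phi_2$ on $\cQ_2(\eta)$, contrary to Proposition~\ref{prop:second}. Lemma~\ref{lem:count} and~\eqref{eq:second} now give $\E Y\le e^{2nf(\eta)-\Omega(n)}$.

We showed in Section~\ref{sec:free} that $Z=e^{nf(\eta)+o(n)}$ with probability $1-o(1)$. By Markov's inequality, $Y/Z^2\to0$ in probability. This ratio is the $\mu^{\otimes2}$-probability that $X_\zeta$ deviates from $\nu^{\otimes2}(\zeta)$ by more than $\eps$. As $\eps$ is arbitrary and $0\le X_\zeta\le1$, we conclude that $\E_{\mu^{\otimes2}}X_\zeta\to\nu^{\otimes2}(\zeta)$ in probability.

Let $\mu_v$ be the law of $\sigma\circ\phi_v$ under $\mu$. For $\zeta=(\tau,\tau')$ with $\tau,\tau'\in\{\pm1\}^B$, the last statement reads
\[
\frac1n\sum_v\mu_v(\tau)\mu_v(\tau')\longrightarrow\nu(\tau)\nu(\tau')\qquad\text{in probability}.
\]
Summing over $\tau'$ shows that the average of $\mu_v(\tau)$ tends to $\nu(\tau)$. Taking $\tau'=\tau$ shows that the average of $\mu_v(\tau)^2$ tends to $\nu(\tau)^2$. Hence $\frac1n\sum_v(\mu_v(\tau)-\nu(\tau))^2\to0$ in probability for each of the finitely many $\tau$, which proves the theorem.
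\end{proof}

\end{document}
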